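\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introcb}{Theorem \ref{thm:cb}}
\newtheorem*{introcompare}{Proposition \ref{prop:compare}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introquot}{Corollary \ref{cor:quotient}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dcb}{\operatorname{def}_{cb}}

\numberwithin{equation}{section}
\begin{document}

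\title[Approximately multiplicative functionals on $H^\infty$]{Approximately multiplicative functionals \\ on $H^\infty$ and on logmodular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1986, Johnson began the study of Banach algebras on which approximately multiplicative functionals are near multiplicative ones. He proved that the disc algebra has this property, and the case of $H^\infty$ was left open. We show that $H^\infty$ has the property. More generally, on every logmodular uniform algebra, the distance from a functional to the set of multiplicative functionals is at most an absolute constant times its multiplicative defect. We also prove a completely bounded version for operator-valued maps on noncommutative logmodular algebras, with constants independent of the dimension. It applies to finite subdiagonal algebras and to the lower triangular operators. Both proofs rest on multiplication by invertible analytic elements of prescribed modulus. As an application, we determine the inner functions $\theta$ for which $H^\infty/\theta H^\infty$ has Johnson's property.
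\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb D$ be the open unit disc and let $H^\infty$ be the algebra of bounded analytic functions on $\mathbb D$. The \emph{defect} of a bounded linear functional $\phi$ on $H^\infty$, or on any Banach algebra $\A$, is
$$
\df(\phi)=\sup\{|\phi(ab)-\phi(a)\phi(b)| : \|a\|\le 1,\ \|b\|\le 1\}.
$$
A functional of defect zero is called multiplicative, and we include the zero functional among these. A small perturbation of a multiplicative functional has small defect. The subject of this paper is the converse.

\begin{problem}\label{prob}
Given $\varepsilon>0$, is there a $\delta>0$ such that every bounded linear functional $\phi$ on $H^\infty$ with $\df(\phi)<\delta$ lies within $\varepsilon$, in norm, of a multiplicative functional?
\end{problem}

An algebra with this property is called AMNM, for ``approximately multiplicative is near multiplicative''. The notion is due to B. E. Johnson \cite{Jo1}, who proved the following. {\em Commutative $C^*$-algebras, the group algebras of locally compact abelian groups and the disc algebra are AMNM.} S. J. Sidney \cite{Si} showed that a uniform algebra need not be AMNM. K. Jarosz \cite{Ja} obtained positive results for singly generated uniform algebras and for several algebras of analytic functions that are continuous up to the boundary. He described a failure of the property as an ``almost corona''. Problem \ref{prob} goes back to \cite{Jo1} and \cite{Ja}, and we know of no earlier solution. Carleson's corona theorem \cite{Ca} does not answer it, since that theorem concerns functionals which are exactly multiplicative.

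The main general tool in the subject is a second theorem of Johnson \cite{Jo2}, proved by a Newton iteration. For operator-valued maps it reads as follows. {\em If $\A$ is an amenable Banach algebra, then a linear map from $\A$ into $B(\HH)$ with a given bound on its norm and with sufficiently small defect is close to a homomorphism.} However, $H^\infty$ is not amenable. Nor does it have a generator by which one could locate the nearby character, as one does for the disc algebra.

We replace amenability by a device from the theory of invariant subspaces. In her Beurling theorem for semifinite Hardy spaces, L. Sager \cite[Lemma 2.12 and Proposition 4.1]{Sa} makes an unbounded operator bounded by multiplying it by an analytic element of suitable modulus. She inserts this element and its analytic inverse into a dual pairing, and concludes with the Hahn--Banach theorem. The device descends from the classical use of outer functions. It is available in every \emph{logmodular} algebra, in the sense of Hoffman \cite{Ho} and of Blecher and Labuschagne \cite{BL} (see Definition \ref{def:log}), and we use it twice.

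First, we insert an analytic matrix and a left inverse of it into a product $RC$ of two matrices over $\A$. This rewrites a small product as a product of factors whose norms multiply to a small number. The Hahn--Banach theorem then yields the correction needed in a Newton iteration. The argument uses the matricial defect $\dcb$ of Definition \ref{def:defect}.

\begin{introcb}
Let $\A$ be a logmodular subalgebra of a unital $C^*$-algebra, let $\N$ be an injective von Neumann algebra, and let $L\ge1$. Suppose that $\phi:\A\to\N$ is a unital linear map with $\|\phi\|_{cb}\le L$ and $\dcb(\phi)\le 10^{-9}L^{-12}$. Then there is a unital homomorphism $\pi:\A\to\N$ such that
$$\|\phi-\pi\|_{cb}\le 200L^3\dcb(\phi).$$
\end{introcb}

Second, we use analytic cut-off functions to make random sums bounded, and so pass from $\df$ to $\dcb$. Such truncations are familiar from the work of Bourgain \cite{Bo1,Bo2} and Kislyakov \cite{Ki}. They are normally controlled by Jensen's formula for a multiplicative measure, and no such measure is given here. We prove that a version of Jensen's inequality survives on average (Lemma \ref{lem:jensen}), which leads to the following estimate.

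\begin{introcompare}
There are absolute constants $\delta_0>0$ and $K_0$ with the following property. If $\phi$ is a bounded unital linear functional on a logmodular uniform algebra and $\df(\phi)\le\delta_0$, then $\dcb(\phi)\le K_0\df(\phi)$.
\end{introcompare}

Together these results answer Problem \ref{prob}. The linear dependence on the defect is the best possible.

\begin{intromain}
There is an absolute constant $K$ such that, for every logmodular uniform algebra $\A$ and every bounded linear functional $\phi$ on $\A$, there is a multiplicative functional $\chi$ on $\A$ with
$$\|\phi-\chi\|\le K\df(\phi).$$
In particular, $H^\infty$ is AMNM.
\end{intromain}

The theorem also covers all Douglas algebras, all Dirichlet algebras and all weak* closed weak*-Dirichlet algebras. For quotients of $H^\infty$, which were first considered in \cite{Ja}, the answer is given by a condition of Gorkin, Mortini and Nikolski \cite{GMN}.

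\begin{introquot}
Let $\theta$ be a nonconstant inner function. Then $H^\infty/\theta H^\infty$ is AMNM if and only if $\theta$ has the weak embedding property.
\end{introquot}

Section 2 fixes the definitions and collects some elementary estimates. In section 3, we prove a matrix factorization lemma and Theorem \ref{thm:cb}. In section 4, we compare the two defects on uniform algebras and prove Theorem \ref{thm:main}. Section 5 contains the applications to $H^\infty$. It is the only section that uses the corona theorem or Bourgain's theorems.

\section{Preliminaries and Notation}

\subsection{Logmodular algebras}

Subalgebras are norm closed and contain the unit. We write $\A^{-1}$ for the group of invertible elements of $\A$, and $GL_n(\A)$ for that of $M_n(\A)$. Rectangular matrices over a $C^*$-algebra carry the operator norm.

\begin{definition}\label{def:log}
A subalgebra $\A$ of a unital $C^*$-algebra $\B$ is logmodular if $\{a^*a: a\in\A^{-1}\}$ is norm dense in the set of positive invertible elements of $\B$. When $\B=C(X)$ for a compact Hausdorff space $X$, we call $\A$ a logmodular uniform algebra.
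\end{definition}

\begin{example}
Outer functions show that $H^\infty$ is logmodular in $L^\infty(\mathbb T)$. So is every Douglas algebra, that is, every closed algebra between the two. Dirichlet algebras and weak* closed weak*-Dirichlet algebras are logmodular \cite{Ho,SW}. Noncommutative examples include finite maximal subdiagonal algebras \cite{Ar} and the lower triangular subalgebra of $B(\ell^2(\mathbb Z))$ \cite{La}.
\end{example}

\subsection{Completely bounded maps}

A linear map $\psi:\A\to B(\HH)$ acts on matrices entry by entry. For a bilinear map $e:\A\times\A\to B(\HH)$ and matrices $A=[a_{pj}]$ and $B=[b_{jq}]$ over $\A$, we put
$$
e(A,B)=\Big[\sum_j e(a_{pj},b_{jq})\Big]_{p,q}.
$$
Then $\|\psi\|_{cb}=\sup\|\psi(A)\|$ and $\|e\|_{cb}=\sup\|e(A,B)\|$, where $A$ and $B$ range over contractive matrices of all compatible sizes.

\begin{definition}\label{def:defect}
For a linear map $\phi:\A\to B(\HH)$, let
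$$\phi^\vee(a,b)=\phi(ab)-\phi(a)\phi(b),\qquad \df(\phi)=\|\phi^\vee\|,\qquad \dcb(\phi)=\|\phi^\vee\|_{cb}.$$
\end{definition}

Note that $\phi^\vee(A,B)=\phi(AB)-\phi(A)\phi(B)$ for matrices as well.

Consider the algebraic tensor products $\mathcal X_1=\overline{\HH}\otimes\A\otimes\HH$ and $\mathcal X_2=\overline{\HH}\otimes\A\otimes\A\otimes\HH$. For finite tuples $\xi,\eta$ of vectors in $\HH$ and matrices $Y,A,B$ over $\A$, write
$$
[\eta,Y,\xi]=\sum_{p,q}\overline{\eta_p}\otimes y_{pq}\otimes\xi_q,\qquad
[\eta,A,B,\xi]=\sum_{p,j,q}\overline{\eta_p}\otimes a_{pj}\otimes b_{jq}\otimes\xi_q .
$$
Every element of $\mathcal X_1$ or $\mathcal X_2$ has such a representation. Let $\|t\|$ be the infimum of $\|\eta\|\|Y\|\|\xi\|$, respectively of $\|\eta\|\|A\|\|B\|\|\xi\|$, over the representations of $t$. The next lemma is the usual duality for the Haagerup tensor product (see \cite{ER}).

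\begin{lemma}\label{lem:dual}
These functions are seminorms. Under the pairings
$$
\psi([\eta,Y,\xi])=\langle\psi(Y)\xi,\eta\rangle,\qquad e([\eta,A,B,\xi])=\langle e(A,B)\xi,\eta\rangle,
$$
the linear functionals on $\mathcal X_1$ (respectively $\mathcal X_2$) dominated by $r\|\cdot\|$ are exactly the linear (respectively bilinear) maps into $B(\HH)$ with completely bounded norm at most $r$.
\end{lemma}

\begin{proof}
For the triangle inequality, rescale two representations so that the matrices are contractions and $\|\xi\|=\|\eta\|$ in each, and take their direct sum. A dominated functional gives a bounded sesquilinear form on $\HH$ for each $a$, or for each pair $(a,b)$, and hence a map into $B(\HH)$. The assertion about norms then restates the definitions.
\end{proof}

\subsection{Functionals of small defect}

For any bounded linear functionals $\phi$ and $\psi$ we have
\begin{equation}\label{eq:perturb}
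\df(\psi)\le\df(\phi)+\|\phi-\psi\|(1+\|\phi\|+\|\psi\|).
\end{equation}
All measures below are regular Borel measures, and $\mu(a)$ means $\int a\,d\mu$. The estimates in the following lemma are standard (compare \cite{Jo1,Ja}).

\begin{lemma}\label{lem:elementary}
Let $\phi$ be a bounded linear functional on a subalgebra $\A$ of $C(X)$, and let $\delta=\df(\phi)$.
\begin{enumerate}
\item[(i)] $\|\phi\|\le1+\delta$.
\item[(ii)] If $\delta\le 1$, then either $\|\phi\|\le2\delta$, or there is a unital functional $\phi_1$ with $\|\phi-\phi_1\|\le8\delta$ and $\df(\phi_1)\le57\delta$.
\item[(iii)] If $\delta\le1$ and $\phi(1)=1$, then there is a probability measure $\mu$ on $X$ with $\|\phi-\mu|_\A\|\le3\sqrt\delta$ and $\df(\mu|_\A)\le13\sqrt\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from $\|\phi\|^2\le\|\phi\|+\delta$.

(ii) We have $\|\phi\|\,|1-\phi(1)|\le\delta$. If $|1-\phi(1)|\ge1/2$, then $\|\phi\|\le2\delta$. Otherwise $|\phi(1)|>1/2$, and so $|1-\phi(1)|\le2\delta$. Then $\phi_1=\phi/\phi(1)$ satisfies $\|\phi_1\|\le4$ and $\|\phi-\phi_1\|\le8\delta$. Now apply \eqref{eq:perturb}.

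(iii) Extend $\phi$ to a measure $\sigma=h|\sigma|$ with $|h|=1$ and $1\le\|\sigma\|\le1+\delta$. Then $\int|1-h|^2d|\sigma|=2\|\sigma\|-2\le2\delta$, whence $\|\sigma-|\sigma|\|\le2\sqrt\delta$. Take $\mu=|\sigma|/\|\sigma\|$ and apply \eqref{eq:perturb}.
\end{proof}

\section{Stability Theorem for Logmodular Algebras, the Completely Bounded Case}

\subsection{Main result}

\begin{theorem}\label{thm:cb}
Let $\A$ be a logmodular subalgebra of a unital $C^*$-algebra $\B$, let $\N\subseteq B(\HH)$ be an injective von Neumann algebra, and let $L\ge1$. Suppose that $\phi:\A\to\N$ is a unital linear map with $\|\phi\|_{cb}\le L$ and $\dcb(\phi)\le 10^{-9}L^{-12}$. Then there is a unital homomorphism $\pi:\A\to\N$ such that
$$\|\phi-\pi\|_{cb}\le 200L^3\dcb(\phi).$$
\end{theorem}

The main cases are $\N=B(\HH)$ and $\N=\mathbb C$. As in \cite{Jo2}, we improve $\phi$ repeatedly. The three lemmas below produce one improvement. Throughout this section $\A$, $\B$ and $\N$ are as in the theorem.

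\subsection{Some lemmas}

For $\A=H^\infty$, the first lemma follows from the matrix spectral factorization of Wiener and Masani \cite{WM}, which gives a square $W$ with $W^*W=x$. In general we allow rectangular factors. Other matrix factorizations over logmodular algebras may be found in \cite{PR}.

\begin{lemma}\label{lem:factor}
Let $x\in M_n(\B)$ be positive and invertible. Then there are $m\ge1$, $W\in M_{m,n}(\A)$ and $V\in M_{n,m}(\A)$ such that
$$
VW=I_n,\qquad W^*W\le2x,\qquad VV^*\le2x^{-1}.
$$
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be positive functionals on $M_n(\B)$. For $G\in GL_n(\A)$ put
$$
\Omega(G)=\omega_1(G^*G)+\omega_2((G^*G)^{-1}),
$$
and let $\Omega_0$ be the infimum of $\Omega$. We claim that
\begin{equation}\label{eq:inf}
\Omega_0\le\omega_1(x)+\omega_2(x^{-1}).
\end{equation}

Fix $0<s\le1/2$ and choose $G$ with $\Omega(G)\le\Omega_0+s^2$. Define positive functionals
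$$
\rho_1(y)=\omega_1(G^*yG),\qquad \rho_2(y)=\omega_2(G^{-1}y(G^{-1})^*),
$$
so that $\rho_1(I)+\rho_2(I)=\Omega(G)$. Let $y=b\otimes p$, where $b\in\B$ is a self-adjoint contraction and $p\in M_n(\mathbb C)$ is a projection. By logmodularity, $I+sy$ is a norm limit of matrices $S^*S$ with
$$
S=a\otimes p+1\otimes(I-p)\in GL_n(\A),\qquad a\in\A^{-1}.
$$
We have $\Omega_0\le\Omega(SG)=\rho_1(S^*S)+\rho_2((S^*S)^{-1})$. Since $(I+sy)^{-1}\le I-sy+2s^2I$, passing to the limit gives
$$
\Omega_0\le\Omega(G)+s(\rho_1-\rho_2)(y)+2s^2\Omega(G).
$$
Using this for $b$ and for $-b$, we obtain
$$
|(\rho_1-\rho_2)(b\otimes p)|\le(2\Omega_0+2)s .
$$
Finitely many projections span $M_n(\mathbb C)$. Hence $\|\rho_1-\rho_2\|\le C_n(2\Omega_0+2)s$, where $C_n$ depends only on $n$.

Now let $z=(G^{-1})^*xG^{-1}$, and define $w=\min(z-1,1)$ by functional calculus. Then $\|w\|\le1$, $z\ge I+w$ and $z^{-1}\ge I-w$. Therefore
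$$
\omega_1(x)+\omega_2(x^{-1})=\rho_1(z)+\rho_2(z^{-1})\ge\Omega(G)-\|\rho_1-\rho_2\|
\ge\Omega_0-C_n(2\Omega_0+2)s.
$$
Letting $s\to0$ proves \eqref{eq:inf}.

Consider the real Banach space of pairs of self-adjoint elements of $M_n(\B)$. Let $\mathcal C$ be the convex hull of the pairs $(G^*G,(G^*G)^{-1})$ with $G\in GL_n(\A)$. Let $\mathcal O$ be the open convex set of pairs $(y_1,y_2)$ for which $2x-y_1$ and $2x^{-1}-y_2$ are positive and invertible. Suppose that these sets are disjoint. Then there is a nonzero real functional $(\omega_1,\omega_2)$ whose supremum on $\mathcal O$ is at most its infimum on $\mathcal C$. Since $\mathcal O$ is stable under subtraction of positive pairs, both $\omega_i$ are positive. Thus
$$
0<2\big(\omega_1(x)+\omega_2(x^{-1})\big)\le\Omega_0,
$$
contrary to \eqref{eq:inf}.

So there are $G_1,\dots,G_r\in GL_n(\A)$ and weights $\lambda_j\ge0$ with sum $1$ such that
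$$
\sum_j\lambda_jG_j^*G_j\le2x,\qquad \sum_j\lambda_jG_j^{-1}(G_j^{-1})^*\le2x^{-1}.
$$
Take $W$ to be the block column with entries $\lambda_j^{1/2}G_j$, and $V$ to be the block row with entries $\lambda_j^{1/2}G_j^{-1}$.
\end{proof}

The next lemma is the central estimate. The obvious bound for its left side is $\delta\|\zeta\|\|\zeta'\|$, and we gain on this when the product $RC$ is small.

\begin{lemma}\label{lem:key}
Let $\phi:\A\to B(\HH)$ be linear with $\dcb(\phi)\le\delta$, where $0<\delta\le1$. Let $R\in M_{l,n}(\A)$ and $C\in M_{n,k}(\A)$ be contractions. Suppose that $\zeta\in\HH^k$ and $\zeta'\in\HH^l$ satisfy $\phi(C)\zeta=0$ and $\phi(R)^*\zeta'=0$. Then
$$
|\langle\phi(RC)\zeta,\zeta'\rangle|\le\big(2\delta\|RC\|+5\delta^{3/2}\big)\|\zeta\|\|\zeta'\|.
$$
\end{lemma}

\begin{proof}
We may take $\zeta$ and $\zeta'$ to be unit vectors. Apply Lemma \ref{lem:factor} to $x=R^*R+\delta I$. Since $\|Rx^{-1}R^*\|\le1$ and $\|C^*xC\|\le\|RC\|^2+\delta$, we have
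$$
\|RV\|\le\sqrt2,\quad \|WC\|\le\sqrt2\,(\|RC\|+\sqrt\delta),\quad \|V\|\le\sqrt{2/\delta},\quad \|W\|\le2 .
$$
Because $RC=(RV)(WC)$,
$$
\langle\phi(RC)\zeta,\zeta'\rangle=\langle\phi^\vee(RV,WC)\zeta,\zeta'\rangle+\langle\phi(WC)\zeta,\phi(RV)^*\zeta'\rangle .
$$
The first term has modulus at most $2\delta(\|RC\|+\sqrt\delta)$. The hypotheses on $\zeta$ and $\zeta'$ give
$$
\phi(WC)\zeta=\phi^\vee(W,C)\zeta,\qquad \phi(RV)^*\zeta'=\phi^\vee(R,V)^*\zeta' .
$$
These vectors have norms at most $2\delta$ and $\sqrt{2\delta}$. So the second term has modulus at most $2\sqrt2\,\delta^{3/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\phi:\A\to\N$ be unital and linear, with $\|\phi\|_{cb}\le L$ and $\dcb(\phi)\le\delta$, where $L\ge1$ and $0<\delta\le1$. Then there is a unital linear map $\phi':\A\to\N$ such that
\begin{enumerate}
\item[(i)] $\|\phi'-\phi\|_{cb}\le12L^3\delta$;
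\item[(ii)] $\dcb(\phi')\le180L^6\delta^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a linear map $\psi:\A\to B(\HH)$, put
$$
\partial\psi(a,b)=\psi(ab)-\psi(a)\phi(b)-\phi(a)\psi(b)+\phi(a)\psi(1)\phi(b).
$$
Thus $\partial\phi=\phi^\vee$. In the pairings of Lemma \ref{lem:dual} we have $\partial\psi=\psi\circ d$, where $d:\mathcal X_2\to\mathcal X_1$ is the linear map given by
\begin{align*}
d(\overline\eta\otimes a\otimes b\otimes\xi)={}&\overline\eta\otimes ab\otimes\xi-\overline\eta\otimes a\otimes\phi(b)\xi\\
&-\overline{\phi(a)^*\eta}\otimes b\otimes\xi+\overline{\phi(a)^*\eta}\otimes1\otimes\phi(b)\xi .
\end{align*}
We claim that
\begin{equation}\label{eq:domination}
|\phi^\vee(t)|\le6L^2\delta\,\|dt\|+30L^2\delta^{3/2}\|t\|,\qquad \forall\ t\in\mathcal X_2 .
\end{equation}

Let $t=[\eta,A,B,\xi]$, where $A,B$ are contractions and $\|\xi\|=\|\eta\|=1$. Put
$$
\hat A=\begin{bmatrix}A\\ I\end{bmatrix},\quad \hat B=\begin{bmatrix}B& I\end{bmatrix},\quad
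\hat\xi=(\xi,-\phi(B)\xi),\quad \hat\eta=(\eta,-\phi(A)^*\eta).
$$
Then $dt=[\hat\eta,\hat A\hat B,\hat\xi]$, $\phi(\hat B)\hat\xi=0$ and $\phi(\hat A)^*\hat\eta=0$. Given $\varepsilon>0$, choose a second representation $dt=[\eta_1,Y,\xi_1]$ with $\|\xi_1\|=\|\eta_1\|=1$ and $\|Y\|\le\|dt\|+\varepsilon$.

Apply the Schmidt decomposition to the concatenated tuple $(\hat\xi,\xi_1)$. It gives a tuple $\zeta$ of nonzero, mutually orthogonal vectors and contractive scalar matrices $\beta,\beta_1$ with
$$
\hat\xi=\beta\zeta,\qquad \xi_1=\beta_1\zeta,\qquad \|\zeta\|^2=\|\hat\xi\|^2+1\le3L^2 .
$$
In the same way, $\hat\eta=\alpha\zeta'$ and $\eta_1=\alpha_1\zeta'$, where $\|\zeta'\|^2\le3L^2$. Let $R=\alpha^*\hat A$ and $C=\hat B\beta$. Then
$$
[\zeta',RC,\zeta]=dt=[\zeta',\alpha_1^*Y\beta_1,\zeta].
$$
The entries of $\zeta$ are linearly independent, as are those of $\zeta'$. Hence $RC=\alpha_1^*Y\beta_1$, and $\|RC\|\le\|dt\|+\varepsilon$. Also $\|R\|,\|C\|\le\sqrt2$, $\phi(C)\zeta=0$ and $\phi(R)^*\zeta'=0$. By Lemma \ref{lem:key}, applied to $R/\sqrt2$ and $C/\sqrt2$,
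$$
|\phi^\vee(t)|=|\phi(dt)|=|\langle\phi(RC)\zeta,\zeta'\rangle|\le3L^2\big(2\delta(\|dt\|+\varepsilon)+10\delta^{3/2}\big).
$$
Letting $\varepsilon\to0$ and using homogeneity, we obtain \eqref{eq:domination}.

Give $\mathcal X_1\oplus\mathcal X_2$ the seminorm $6L^2\delta\|t_1\|+30L^2\delta^{3/2}\|t_2\|$. By \eqref{eq:domination} and the Hahn--Banach theorem, the functional $(dt,t)\mapsto\phi^\vee(t)$ extends to a functional dominated by this seminorm. By Lemma \ref{lem:dual}, there is a linear map $\psi_0:\A\to B(\HH)$ with
$$
\|\psi_0\|_{cb}\le6L^2\delta,\qquad \|\phi^\vee-\partial\psi_0\|_{cb}\le30L^2\delta^{3/2}.
$$
Let $E$ be a conditional expectation from $B(\HH)$ onto $\N$. It is a completely contractive $\N$-bimodule map, so $\phi^\vee-\partial(E\psi_0)=E(\phi^\vee-\partial\psi_0)$. Thus we may assume that $\psi_0$ takes values in $\N$.

Finally, let $\psi(a)=\psi_0(a)-\phi(a)\psi_0(1)$ and $\phi'=\phi-\psi$. Then $\psi(1)=0$ and $\|\psi\|_{cb}\le12L^3\delta$, which proves (i). Direct computation gives $\partial\psi=\partial\psi_0-\phi^\vee\psi_0(1)$ and
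$$
(\phi')^\vee(a,b)=\phi^\vee(a,b)-\partial\psi(a,b)-\psi(a)\psi(b).
$$
Therefore $\dcb(\phi')\le30L^2\delta^{3/2}+6L^2\delta^2+144L^6\delta^2$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:cb}}

\begin{proof}
Let $\delta=\dcb(\phi)$, which we may assume is positive, and let $\phi_0=\phi$. Suppose that we have a unital map $\phi_k$ with
$$
\dcb(\phi_k)\le2^{-k}\delta,\qquad \|\phi_k-\phi\|_{cb}\le192L^3\delta(1-2^{-k}).
$$
Then $\|\phi_k\|_{cb}\le2L$. Lemma \ref{lem:step} gives a unital map $\phi_{k+1}$ with $\|\phi_{k+1}-\phi_k\|_{cb}\le96L^32^{-k}\delta$ and
$$
\dcb(\phi_{k+1})\le11520L^6\sqrt\delta\cdot2^{-k}\delta\le2^{-k-1}\delta .
$$
So the induction continues. The maps $\phi_k$ converge in the completely bounded norm to a unital homomorphism $\pi$, and $\|\phi-\pi\|_{cb}\le192L^3\delta$.
\end{proof}

\section{Stability Theorem for Logmodular Algebras, the Scalar Case}

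In this section $\A\subseteq C(X)$ is a logmodular uniform algebra. All random variables take finitely many values, and $\E$ denotes expectation.

\subsection{Cut-off functions}

Let $\mu$ be a probability measure on $X$, and let $\gamma=\df(\mu|_\A)$. For nonnegative $u\in C(X)$, define
$$
J(u)=\sup\{|\mu(a)| : a\in\A,\ |a|\le e^{-u}\}.
$$
If $\gamma=0$, Jensen's formula gives $J(u)=e^{-\mu(u)}$. For $\gamma>0$ there is no comparable lower bound, since $u$ may be very large on a set that $\mu$ does not see. The following properties remain.

\begin{lemma}\label{lem:J}
Let $u,v\in C(X)$ be nonnegative, and let $t\ge0$.
\begin{enumerate}
\item[(i)] $J$ is decreasing, $J(0)=1$, and $J(u+t)=e^{-t}J(u)$.
\item[(ii)] $|J(u)-J(v)|\le\|u-v\|$.
\item[(iii)] $|J(u+v)-J(u)J(v)|\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition. It gives $J(u)\ge e^{-\|u-v\|}J(v)$, and (ii) follows.

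(iii) If $|a|\le e^{-u}$ and $|b|\le e^{-v}$, then $J(u+v)\ge|\mu(ab)|\ge|\mu(a)\mu(b)|-\gamma$. This proves one inequality. For the other, let $f\in\A$ satisfy $|f|\le e^{-u-v}$, and let $\varepsilon>0$. Choose $a\in\A^{-1}$ with $e^{-u-\varepsilon}\le|a|\le e^{-u}$. Then $b=e^{-\varepsilon}a^{-1}f$ belongs to $\A$ and $|b|\le e^{-v}$. Hence $e^{-\varepsilon}|\mu(f)|=|\mu(ab)|\le J(u)J(v)+\gamma$.
\end{proof}

We now obtain a lower bound for $J$ on average. The use of independent copies, together with a reduction to finite dimensions, is in the spirit of Kalton's work on quasi-Banach lattices \cite{Ka}.

\begin{lemma}\label{lem:jensen}
Suppose that $\gamma<1/32$ and $0<s\le1/16$. Let $u$ be a random nonnegative element of $C(X)$ such that $\E\,u(x)^2\le s^2$ for every $x\in X$. Then
$$
\E J(u)\ge1-4s-8\gamma .
$$
\end{lemma}

\begin{proof}
Fix a continuous partition of unity $\rho_1,\dots,\rho_N$ on $X$. For $y\in[0,\infty)^N$, write $J(y)$ for $J(\sum_iy_i\rho_i)$. Call a random vector $y\in[0,\infty)^N$ admissible if $\E y_i^2\le1$ for every $i$. For $t\ge0$, put
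$$
B(t)=\inf\{\E J(ty) : y\text{ is admissible}\}.
$$
An admissible vector satisfies $\E\max_iy_i\le\sqrt N$. So $B$ is continuous by Lemma \ref{lem:J}(ii), and $B(0)=1$.

Let $y^1,\dots,y^4$ be independent copies of an admissible $y$, and set
$$
z_i=\frac12\Big|\sum_{k=1}^4(y_i^k-\E y_i)\Big| .
$$
Then $\E z_i^2$ is the variance of $y_i$, so $z$ is admissible. Also $\sum_ky_i^k\le4+2z_i$. By Lemma \ref{lem:J},
$$
\prod_{k=1}^4J(ty^k)+3\gamma\ \ge\ J\Big(t\sum_{k=1}^4y^k\Big)\ \ge\ e^{-4t}J(2tz)\ \ge\ e^{-4t}J(tz)^2-\gamma .
$$
Taking expectations gives $(\E J(ty))^4+4\gamma\ge e^{-4t}B(t)^2$. We take the infimum over $y$ and obtain
\begin{equation}\label{eq:gap}
B(t)^2\big(e^{-4t}-B(t)^2\big)\le4\gamma .
\end{equation}
For $0\le t\le1/16$ we have $e^{-4t}\ge3/4$. Since $4\gamma<1/8$, inequality \eqref{eq:gap} excludes the value $B(t)^2=1/2$. By continuity, $B(t)^2>1/2$ on this whole interval. Using \eqref{eq:gap} once more,
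$$
B(s)\ge B(s)^2\ge e^{-4s}-8\gamma\ge1-4s-8\gamma .
$$

This bound does not depend on the partition. Given $\varepsilon>0$, choose the partition and points $x_i\in X$ so that $\|u-\sum_iu(x_i)\rho_i\|\le\varepsilon$ for each of the finitely many values of $u$. The vector $(u(x_i)/s)_i$ is admissible. Hence $\E J(u)\ge B(s)-\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

The next cut-off function transfers estimates from $\mu$ to an arbitrary measure.

\begin{lemma}\label{lem:transfer}
Let $0<\eta<1/2$, suppose that $\gamma\le\eta^2$, and let $\nu$ be a probability measure on $X$. Then there is $k\in\A$ such that
\begin{enumerate}
\item[(i)] $\|k\|\le1$ and $|\mu(k)|\ge(1-2\eta)/4$;
\item[(ii)] $\displaystyle\int|k|w\,d\nu\le\frac2\eta\int w\,d\mu+2\eta\|w\|$ for every nonnegative $w\in C(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hahn decomposition of $\nu-(2/\eta)\mu$ gives a Borel set $S$ such that $\mu(S)\le\eta/2$ and $\nu\le(2/\eta)\mu$ on $X\setminus S$. Choose a compact set $F\subseteq S$ with $\nu(S\setminus F)\le\eta$, and an open set $U\supseteq F$ with $\mu(U)\le\eta$. Let $v:X\to[\eta,1]$ be continuous, with $v=\eta$ on $F$ and $v=1$ off $U$. Choose $k\in\A^{-1}$ with $v/2\le|k|\le v$. Integrating separately over $X\setminus S$, $F$ and $S\setminus F$ gives (ii).

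Moreover, $\|k^{-1}\|\le2/\eta$ and $|\mu(k^{-1})|\le2\int v^{-1}d\mu\le4$. Since
$$|1-\mu(k)\mu(k^{-1})|\le2\gamma/\eta\le2\eta,$$
we obtain (i).
\end{proof}

\subsection{Comparison of the two defects}

\begin{proposition}\label{prop:compare}
There are absolute constants $\delta_0>0$ and $K_0$ with the following property. If $\phi$ is a bounded unital linear functional on a logmodular uniform algebra and $\df(\phi)\le\delta_0$, then $\dcb(\phi)\le K_0\df(\phi)$.
\end{proposition}

\begin{proof}
Put $\eta=10^{-16}$ and $\delta_0=(\eta^2/13)^2$. Write $c=\phi^\vee$, $\delta=\df(\phi)$ and $D=\dcb(\phi)$. Let $\mu$ be the measure from Lemma \ref{lem:elementary}(iii). Then $\gamma\le\eta^2$ and $\|\phi-\mu|_\A\|\le\eta^2$. Also $\|\phi\|\le2$.

Call a finite family $(f_j)$ in $\A$ contractive if $\sum_j|f_j|^2\le1$ on $X$. Multiplying matrices by unit scalar vectors, we see that $D$ is the supremum of $|\sum_jc(f_j,g_j)|$ over contractive families. Such a family satisfies $\sum_j|\phi(f_j)|^2\le\|\phi\|^2$. In particular, $D$ is finite. Since $\phi$ is unital, we may replace $f_j$ by $f_j-\phi(f_j)$ and $g_j$ by $g_j-\phi(g_j)$ without changing $c(f_j,g_j)$. Consequently,
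\begin{equation}\label{eq:centre}
D\le9\sup\Big|\phi\Big(\sum_jf_jg_j\Big)\Big| ,
\end{equation}
where the supremum is over contractive families in $\ker\phi$.

\emph{Step 1: a dominating measure.} The functions
$$
D\sum_j(|a_j|^2+|b_j|^2)-\sum_j|c(a_j,b_j)|,\qquad a_j,b_j\in\A,
$$
form a convex cone, and each has a nonnegative maximum on $X$. As in the proof of Pietsch's theorem, we separate this cone from the strictly negative functions. We obtain a probability measure $\nu$ with $|c(a,b)|\le D\int(|a|^2+|b|^2)\,d\nu$. By rescaling,
\begin{equation}\label{eq:pietsch}
|c(a,b)|\le2D\|a\|_{L^2(\nu)}\|b\|_{L^2(\nu)},\qquad\forall\ a,b\in\A .
\end{equation}
Let $k$ be given by Lemma \ref{lem:transfer} for this $\nu$. Then $|\phi(k)|\ge1/5$.

\emph{Step 2: inserting $k$.} Fix contractive families $(f_j)$ and $(g_j)$ in $\ker\phi$, and let $h=\sum_jf_jg_j$. Since $\|h\|\le1$,
$$|\phi(k^2h)-\phi(k)^2\phi(h)|\le3\delta.$$
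For every unit scalar vector $(\lambda_j)$,
$$
\Big|\sum_j\lambda_j\phi(kf_j)\Big|=\Big|c\Big(k,\sum_j\lambda_jf_j\Big)\Big|\le\delta .
$$
The same holds for $(g_j)$, so $|\sum_j\phi(kf_j)\phi(kg_j)|\le\delta^2$. Let $\epsilon_j$ be independent uniform random signs, and put $f=\sum_j\epsilon_jf_j$ and $g=\sum_j\epsilon_jg_j$. We have
$$
\phi(k^2h)=\E\,c(kf,kg)+\sum_j\phi(kf_j)\phi(kg_j).
$$
It follows that
\begin{equation}\label{eq:h}
|\phi(h)|\le25\big(4\delta+\E|c(kf,kg)|\big).
\end{equation}

\emph{Step 3: making $f$ and $g$ bounded.} At every point of $X$ we have $\E|f|^2\le1$ and $\E|f|^4\le3$, and likewise for $g$. Let $s=\eta^2$ and $u=s(|f|+|g|)/2$, so that $\E u^2\le s^2$. For each choice of signs, pick $q\in\A$ such that $|q|\le e^{-u}$ and $\mu(q)$ is real and at least $J(u)-s$. Then
\begin{equation}\label{eq:bounded}
\|fq\|\le1/s,\qquad\|gq\|\le1/s .
\end{equation}
By Lemma \ref{lem:jensen},
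$$
\E\int|1-q|^2d\mu\le2-2\E\mu(q)\le10s+16\gamma\le26\eta^2 .
$$
Now apply Lemma \ref{lem:transfer}(ii) to $w=|1-q|^4$, noting that $w\le4|1-q|^2\le16$. This gives
$$
\E\int|k|^4|1-q|^4d\nu\le208\eta+32\eta=240\eta .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
\E\|kf(1-q)\|^2_{L^2(\nu)}\le(720\eta)^{1/2},
\end{equation}
and the same estimate holds with $g$ in place of $f$.

\emph{Step 4: conclusion.} Write
$$
c(kf,kg)=c(kfq,kgq)+c(kf(1-q),kgq)+c(kf,kg(1-q)).
$$
By \eqref{eq:bounded}, the first term has modulus at most $\eta^{-4}\delta$. By \eqref{eq:pietsch} and \eqref{eq:tail}, each of the other two has expected modulus at most $2D(720\eta)^{1/4}$. Combining this with \eqref{eq:centre} and \eqref{eq:h}, we find
$$
D\le225(4+\eta^{-4})\delta+900(720\eta)^{1/4}D .
$$
The last coefficient is less than $1/2$, and $D$ is finite. So we may take $K_0=450(4+\eta^{-4})$.
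\end{proof}

We can now answer Problem \ref{prob}.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every logmodular uniform algebra $\A$ and every bounded linear functional $\phi$ on $\A$, there is a multiplicative functional $\chi$ on $\A$ with
$$\|\phi-\chi\|\le K\df(\phi).$$
In particular, $H^\infty$ is AMNM.
\end{theorem}

\begin{proof}
Let $\delta=\df(\phi)$. Choose an absolute constant $\delta_1>0$ with $57\delta_1\le\delta_0$ and $57K_0\delta_1\le10^{-9}2^{-12}$. If $\delta>\delta_1$, then $\|\phi\|\le(1+\delta_1^{-1})\delta$ by Lemma \ref{lem:elementary}(i), and we take $\chi=0$. We also take $\chi=0$ if $\|\phi\|\le2\delta$.

In the remaining case, let $\phi_1$ be the unital functional from Lemma \ref{lem:elementary}(ii). Then $\|\phi_1\|_{cb}=\|\phi_1\|\le2$, and $\dcb(\phi_1)\le57K_0\delta$ by Proposition \ref{prop:compare}. Theorem \ref{thm:cb}, with $\N=\mathbb C$ and $L=2$, gives a character $\chi$ such that
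$$
\|\phi-\chi\|\le8\delta+1600\cdot57K_0\delta .
$$
This proves the theorem.
\end{proof}

\begin{remark}
By \eqref{eq:perturb}, $\df(\phi)\le4\|\phi-\chi\|$ whenever $\chi$ is multiplicative and $\|\phi-\chi\|\le1$. So the order of the estimate cannot be improved. We have not tried to optimize $K$. Commutativity is used in Proposition \ref{prop:compare}, and for noncommutative logmodular algebras we prove stability only with respect to $\dcb$.
\end{remark}

\section{Applications to $H^\infty$}

\subsection{Absence of an almost corona}

The corona theorem \cite{Ca} states that the evaluations at points of $\mathbb D$ are weak* dense in the set of nonzero multiplicative functionals on $H^\infty$. We obtain an approximate form of it, with a bound that does not depend on the number of functions.

\begin{corollary}
Let $\phi$ be a bounded unital linear functional on $H^\infty$ with $\df(\phi)<\delta\le1/K$. For any $f_1,\dots,f_n$ in the unit ball of $H^\infty$, there is $z\in\mathbb D$ such that
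$$|\phi(f_j)-f_j(z)|<K\delta,\qquad 1\le j\le n.$$
\end{corollary}

\begin{proof}
The functional $\chi$ of Theorem \ref{thm:main} is nonzero, because $\|\phi-\chi\|<1=\phi(1)$. Approximate it on $f_1,\dots,f_n$ by a point evaluation.
\end{proof}

\subsection{Matrix-valued maps}

Bourgain \cite{Bo1,Bo2} proved Grothendieck's inequality for $H^\infty$. There is an absolute constant $K_B$ such that every bounded bilinear form $e$ on $H^\infty\times H^\infty$ satisfies
$$
\Big|\sum_je(f_j,g_j)\Big|\le K_B\|e\|\,\Big\|\sum_j|f_j|^2\Big\|_\infty^{1/2}\Big\|\sum_j|g_j|^2\Big\|_\infty^{1/2}.
$$
In our notation, $\|e\|_{cb}\le K_B\|e\|$.

\begin{corollary}
Let $n\ge1$ and $L\ge1$. There are constants $\delta(n,L)>0$ and $K(n,L)$ with the following property. Every unital linear map $\phi:H^\infty\to M_n(\mathbb C)$ with $\|\phi\|\le L$ and $\df(\phi)\le\delta(n,L)$ lies within $K(n,L)\df(\phi)$ of a unital homomorphism.
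\end{corollary}

\begin{proof}
Estimating the $n^2$ entries separately gives $\|\phi\|_{cb}\le n^2L$ and $\dcb(\phi)\le n^2K_B\df(\phi)$. Now apply Theorem \ref{thm:cb}.
\end{proof}

With Lemma \ref{lem:elementary}, the case $n=1$ is a second solution of Problem \ref{prob}, in which Bourgain's inequality takes the place of Proposition \ref{prop:compare}.

\subsection{Quotients by inner functions}

For $z,w\in\mathbb D$, let $b_z(w)=(w-z)/(1-\bar zw)$ and $\rho(z,w)=|b_z(w)|$. The following condition was introduced in \cite{GMN}.

\begin{definition}
An inner function $\theta$ has the weak embedding property if for every $\varepsilon>0$ there is $r>0$ such that, whenever $z\in\mathbb D$ and $|\theta(z)|<r$, there is a zero $w\in\mathbb D$ of $\theta$ with $\rho(z,w)<\varepsilon$.
\end{definition}

\begin{corollary}\label{cor:quotient}
Let $\theta$ be a nonconstant inner function. Then $H^\infty/\theta H^\infty$ is AMNM if and only if $\theta$ has the weak embedding property.
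\end{corollary}

\begin{proof}
We identify functionals on the quotient with functionals on $H^\infty$ that vanish on $\theta H^\infty$. This preserves both the norm and the defect.

Suppose that $\theta$ has the weak embedding property, and let $r$ correspond to $\varepsilon$. Let $\phi$ vanish on $\theta H^\infty$ and satisfy $K\df(\phi)<\min(r,\varepsilon)$. Take $\chi$ from Theorem \ref{thm:main}. If $\chi=0$, then $\|\phi\|<\varepsilon$ and we are done. Otherwise $\chi$ is a weak* limit of evaluations at points $z_\lambda\in\mathbb D$. Since $|\chi(\theta)|<r$, we may assume that $|\theta(z_\lambda)|<r$. Choose zeros $w_\lambda$ of $\theta$ with $\rho(z_\lambda,w_\lambda)<\varepsilon$, and let $\chi'$ be a weak* cluster point of the evaluations at $w_\lambda$. Then $\chi'$ is multiplicative and vanishes on $\theta H^\infty$. The Schwarz--Pick lemma gives $\|\chi-\chi'\|\le2\varepsilon$. Hence $\|\phi-\chi'\|<3\varepsilon$.

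Conversely, suppose that the quotient is AMNM. Let $0<\varepsilon<1$ and $0<r<\varepsilon/2$, and suppose that $|\theta(z)|<r$. The evaluation $\chi_z$ at $z$ has norm $|\theta(z)|$ on $\theta H^\infty$. By the Hahn--Banach theorem, there is a functional $\phi$ vanishing on $\theta H^\infty$ with $\|\phi-\chi_z\|<r$. By \eqref{eq:perturb}, $\df(\phi)\le4r$. So if $r$ is small enough, independently of $z$, there is a multiplicative $\chi$ with $\chi(\theta)=0$ and $\|\chi-\chi_z\|<\varepsilon$. In particular $\chi\ne0$. Let $w\in\overline{\mathbb D}$ be the value of $\chi$ on the coordinate function. Then $|b_z(w)|=|\chi(b_z)|<\varepsilon$, so $w\in\mathbb D$ and $\rho(z,w)<\varepsilon$. It follows that $\chi=\chi_w$, and therefore $\theta(w)=0$.
\end{proof}

\begin{remark}
Finite products of interpolating Blaschke products have the weak embedding property, and Jarosz \cite{Ja} showed that their quotients are AMNM. It is also stated in \cite{Ja} that no other Blaschke product gives an AMNM quotient. However, the later paper \cite{GMN} contains Blaschke products with the weak embedding property that are not such finite products. That statement therefore has to be amended as in Corollary \ref{cor:quotient}.
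\end{remark}

\end{document}
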